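# A short proof of the second-order asymptotics for the maximum of the characteristic polynomial of random Jacobi matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Augeri and Zeitouni determined the first two terms in the asymptotics of the maximum of the log-characteristic polynomial of random Jacobi matrices, a class that includes the Gaussian β-ensembles. We give a short, self-contained proof of their theorem under the same hypotheses, with a quantitative error term. Their continuity estimates are replaced by a sampling lemma for analytic functions, and their anti-concentration argument by the Christoffel–Darboux identity.

## 1. Introduction

Let $J_n$ be the symmetric tridiagonal matrix with diagonal $b_n,\dots,b_1$ and off-diagonal $a_{n-1},\dots,a_1$. All these variables are independent, and for some $v,\mathfrak h>0$,

$$
\mathbb E a_k^2=k+O(1),\quad \operatorname{Var}a_k^2=vk+O(1),\quad \mathbb E b_k=0,\quad \operatorname{Var}b_k=v+O(1/k),
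$$

$$
\sup_k\mathbb E e^{\mathfrak h|b_k|}<\infty,\qquad \sup_k \mathbb E e^{\mathfrak h|a_k^2-\mathbb E a_k^2|/\sqrt k}<\infty .
$$

Put $p_n(z)=\det(z-J_n/\sqrt n)$.

**Theorem.** *Let $0<\eta<1$. There is a constant $C$ such that, with probability tending to one,*

$$
\Big|\max_{\eta\le|x|\le2-\eta}\Big(\log|p_n(x)|-n\Big(\frac{x^2}4-\frac12\Big)\Big)-\sqrt v\Big(\log n-\frac34\log\log n\Big)\Big|\le C(\log\log n)^{9/10}.
$$

By [DE], this applies to the Gaussian β-ensemble, with $v=2/\beta$.

### Previous results

Fyodorov and Simm [FS] conjectured the expansion, together with a limit law, for the GUE. The leading term was proved for the GUE in [LP1] and for β-ensembles in [BLZ]. The theorem above with error $o(\log\log n)$ is the main result of Augeri and Zeitouni [AZ, Theorem 1.1]. To my knowledge theirs is the best result for this model and the only earlier proof; see also the survey of related work in [LNPZ]. For circular ensembles, tightness [CMN] and the limit law [PZ, LNPZ] are known. We do not prove tightness.

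### What is new

The main contribution is the proof, and the error term is a by-product. There are four simplifications.

1. **The barrier needs no continuity estimate.** This step is described in [AZ] as arguably the hardest. An analytic function bounded by $n^C$ on a disc is controlled, on the middle half of a diameter, by its values at $O(\log n)$ points. So a crude bound at complex energies suffices.
2. **The recursion needs no good and bad blocks.** One variation-of-constants estimate treats the hyperbolic regime. One summation by parts treats both the elliptic regime and the decorrelation of two energies.
3. **All ballot estimates come from one martingale embedding** under an exponential tilt. The embedding runs across the turning point, and the barriers are piecewise constant, so the reflection principle is enough.
4. **No anti-concentration is needed.** The Christoffel–Darboux identity converts a large solution at intermediate times directly into a large maximum of $p_n$.

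Several ideas are borrowed. The three regimes and the use of eigenbases come from [ABZ, AZ]. Factoring a scalar product out of the hyperbolic transfer matrices, and approximating by a martingale, are in the spirit of [LP2, LP3]. Summation by parts for Prüfer phases is classical [KLS]. Sampling of polynomials is used to discretize the final maximum in [CMN, LP1]. The barrier method is Bramson's [Br]. From [AZ] we also take the truncation of the noise and the observation that well-separated energies are driven mainly by disjoint sets of coefficients.

No result of these papers is used. We use only the inequalities of Doob, Burkholder and Bernstein, the Skorokhod embedding, and elementary facts about Brownian motion.

## 2. Notation and tools

Replacing $b_k$ by $-b_k$ reflects the spectrum, so it suffices to treat $I=[\eta,2-\eta]$. Constants $c,C>0$ depend only on $\eta$ and on the constants in the hypotheses, and $n$ is large. Set

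$$
T=\log n,\qquad L=\log T,\qquad H=L^{5/6},\qquad \lambda=2/\sqrt v,\qquad \mathfrak m=2T-\tfrac32L .
$$

The target value is $\mathfrak m/\lambda$. An event is *negligible* if its probability is $O(T^{-A})$ for every $A$, uniformly in all parameters.

### 2.1 The recursion

Let $a_0=0$, $\alpha_k=(a_k^2-k)/n$ and $\beta_k=b_{k+1}/\sqrt n$. The polynomials $p_k(z)=\det(z-J_k/\sqrt n)$ satisfy $p_{-1}=0$, $p_0=1$ and

$$
p_{k+1}=(z-\beta_k)p_k-(k/n+\alpha_k)p_{k-1}.\tag{1}
$$

We call $(\alpha_k,\beta_k)$ *step $k$*. Let $\mathcal F_k$ be generated by the steps $i<k$, and write $\mathbb E_k=\mathbb E[\,\cdot\mid\mathcal F_k]$.

Put $\chi_k=1+b_{k+1}^2+(a_k^2-k)^2/(k\vee1)$. We condition once and for all on $\{\chi_k\le T^4\text{ for all }k<n\}$, whose complement has probability at most $Cne^{-cT^2}$. The steps remain independent, their means and covariances change by $O(n^{-10})$, and $\|\chi_k\|_q\le Cq^2$ for $q\ge1$.

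For $k\ge\sqrt n$, let $g_k$ be the variable $-(b_{k+1}+(a_k^2-k)/\sqrt k)$, standardized to have mean $0$ and variance $1$. Put $g_k=0$ for smaller $k$. Then $g_k^2\le C\chi_k$.

For $z$ in $\mathcal K=\{\eta/2\le\operatorname{Re}z\le3,\ 0\le\operatorname{Im}z\le1\}$ define

$$
\kappa=\frac{nz^2}4,\qquad d_k=|k-\kappa|\vee n^{1/3},\qquad\sigma_k=d_k^{-1/2},\qquad e_k=n^{-1/2}+\sigma_k^2 .
$$

Summing over $k\le n$ gives $\sum\sigma_k^2\le CT$, $\sum\sigma_k^3\le Cn^{-1/6}$ and $\sum e_k\sigma_k\le C$. Taking square roots in the closed first quadrant, let

$$
\Delta_k=\sqrt{z^2-4k/n},\qquad\rho_k^\pm=\frac{z\pm\Delta_k}2,\qquad\varphi_k(z)=n\int_0^{k/n}\log\frac{z+\sqrt{z^2-4s}}2\,ds .
$$

Then $|\Delta_k|=2\sqrt{|k-\kappa|/n}$ and $|\rho_k^-|\le|\rho_k^+|\asymp1$. Moreover,

$$
\begin{gathered}
\varphi_k=\sum_{i<k}\log\rho_i^++O(1),\qquad \frac{d\varphi_k}{dz}=\frac n2(z-\Delta_k),\\
\operatorname{Re}\varphi_k(x)=\frac{nx^2}4+\frac k2\log\frac k{en}\quad(x\text{ real},\ k\ge\kappa).
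\end{gathered}\tag{2}
$$

The first identity holds because the integrand has bounded variation, and the second follows by differentiation. For the third, integrate the second from $2\sqrt{k/n}$, using that $\Delta_k$ is imaginary and that $\int_0^1\log(1+\sqrt y)\,dy=\frac12$.

Our main objects are

$$
\begin{gathered}
u_k=p_k-\rho_k^-p_{k-1},\qquad w_k=p_k-\rho_k^+p_{k-1},\\
U_k=u_k\,e^{-\varphi_k}\Delta_k^{-(1+v)/2},\qquad X_k=\lambda\log|U_k| .
\end{gathered}
$$

For $x\in I$, we will compare $X_k(x)$ with a Brownian motion at time

$$
\tau_k=\begin{cases}2\log(n/d_k),&k\le\kappa,\\ \log(nd_k),&k>\kappa.\end{cases}
$$

This clock is nondecreasing with increments $o(1)$. It satisfies $\tau_0=O(1)$ and $\tau_n=2T+O(1)$, and it equals $\frac43T$ near the turning point $k=\kappa$.

### 2.2 Tilts and error terms

Call a real sequence $(f_k)$ *admissible* if $f_k$ is $\mathcal F_k$-measurable, vanishes for $k<\sqrt n$, and satisfies $|f_k|\le C(\sigma_k(x)+\sigma_k(x'))$ for some fixed $x,x'\in I$. Let $Q_f$ be the measure under which step $k$, given $\mathcal F_k$, has its law tilted by $e^{f_kg_k}/\mathbb E_ke^{f_kg_k}$.

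By Taylor expansion, under $Q_f$ the variable $g_k$ has conditional mean $f_k+O(f_k^2)$ and conditional variance $1+O(|f_k|)$. Since $\sum|f_k|^3=o(1)$,

$$
\frac{dQ_f}{d\mathbb P}\Big|_{\mathcal F_k}=\exp\Big(\sum_{i<k}f_ig_i-\frac12\sum_{i<k}f_i^2+o(1)\Big).\tag{3}
$$

For deterministic $0\le s_k\le C\sigma_k$, we write $\zeta_k=\mathcal D(s_k)$ if $\zeta_k$ is $\mathcal F_{k+1}$-measurable and

$$
|\zeta_k|\le Cs_k\chi_k,\qquad|\mathbb E_k\zeta_k|\le Cs_k\sigma_k .
$$

Thus $\zeta_k$ is almost a martingale difference of size $s_k$. The class $\mathcal D(s_k)$ is preserved under multiplication by a bounded $\mathcal F_k$-measurable variable or by a $\mathcal D(\sigma_k)$ variable. It is also preserved on passing to $Q_f$ if $|f_k|\le C\sigma_k$, because the one-step density is then $1+O(\sigma_k\chi_k)$.

If $\zeta_k=\mathcal D(s_k)$, then under $\mathbb P$ or such a $Q_f$,

$$
\mathbb E\exp\Big(q\max_k\Big|\sum_{i<k}\zeta_i\Big|\Big)\le C\exp\Big(Cq^2\sum s_k\sigma_k\Big),\qquad1\le q\le T.\tag{4}
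$$

To see this, take $\zeta_k$ real and subtract the conditional means, at a cost of $Cq\sum s_k\sigma_k$ in the exponent. Since $q\zeta_k=o(1)$, we then have $\mathbb E_ke^{\pm q\zeta_k}\le1+Cq^2s_k^2$. Now apply Doob's $L^2$ inequality to $\exp(\pm\frac q2\sum\zeta_i)$.

Call a variable $Y\in[-\infty,\infty)$ *tame* if $\mathbb Ee^{qY}\le L^{Cq^2}$ for $1\le q\le cL$. This is a one-sided condition. It is preserved by adding a bounded number of tame variables and by multiplying by a positive constant. The maximum in (4) is tame whenever $\sum s_k\sigma_k\le C\log L$. For tame $Y$ and any event $E$,

$$
\{Y>L^{3/5}\}\text{ is negligible},\qquad\mathbb E[e^Y;E]\le e^H\,\mathbb P(E)+T^{-10}.\tag{5}
$$

The first claim is Markov's inequality with $q=\sqrt L$. The second follows from it by Cauchy–Schwarz.

These definitions and bounds apply to whichever measure is in use. They, and the next lemma, also hold conditionally on $\mathcal F_j$ for sums starting at $j$, with the same constants.

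### 2.3 Brownian motion

**Lemma 1 (embedding).** *Let $f$ and $\tilde h$ be admissible, and put $Z_k=\sum_{i<k}\tilde h_i(g_i-f_i)$. Under $Q_f$, on an extension of the probability space, there is a standard Brownian motion $B$ such that, outside a negligible event,*

$$
|Z_k-B_t|\le H\quad\text{for all }k\text{ and all }t\ge0\text{ with }\Big|t-\sum_{i<k}\tilde h_i^2\Big|\le10L^{3/5}.
$$

*Proof.* Let $\zeta_i=\tilde h_i(g_i-\mathbb E^{Q_f}_ig_i)$. The partial sums of these martingale differences are $Z_k+o(1)$. Their conditional variances sum to $\sum_{i<k}\tilde h_i^2+o(1)$, and $\sum\mathbb E\zeta_i^4\le Cn^{-1/3}$.

The Skorokhod embedding for martingales [HH, Theorem A.1] represents $\sum_{i<k}\zeta_i$ as $B(\sum_{i<k}\vartheta_i)$. Here $\vartheta_i\ge0$, the variables $\vartheta_i-\zeta_i^2$ are martingale differences in a suitable filtration, and $\mathbb E\vartheta_i^2\le C\mathbb E\zeta_i^4$. Apply Doob's inequality to $\sum(\vartheta_i-\zeta_i^2)$ and to $\sum(\zeta_i^2-\mathbb E_i^{Q_f}\zeta_i^2)$. This gives $\max_k|\sum_{i<k}(\vartheta_i-\tilde h_i^2)|\le1$ with probability $1-O(n^{-1/3})$.

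Finally, $B$ oscillates by more than $H/2$ on some subinterval of $[0,CT]$ of length $11L^{3/5}$ with probability at most $CT\exp(-cL^{16/15})$, which is negligible. ∎

The proof uses only the conditional laws of those steps at which $\tilde h_i$ is not identically zero.

We also need two consequences of the reflection principle. First, Brownian motion killed at a fixed level has transition density

$$
(2\pi t)^{-1/2}e^{-(a-b)^2/2t}\big(1-e^{-2ab/t}\big)\tag{6}
$$

between points at distances $a,b>0$ below that level. Second,

$$
\mathbb P\big(B\le a\text{ on }[0,\tfrac t4]\cup[\tfrac{3t}4,t],\ B_t\ge-a\big)\le Ca^3t^{-3/2}.\tag{7}
$$

Indeed, this event implies $\max_{s\le t/4}B_s\le a$ and $\max_{s\le t/4}(B_{t-s}-B_t)\le2a$. These two events are independent, and each has probability at most $Ca/\sqrt t$. Given both pieces of the path, the increment $B_{3t/4}-B_{t/4}$ must fall in a prescribed interval of length $2a$.

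### 2.4 Sampling

**Lemma 2.** *Let $\Lambda=[x-r,x+r]$ and $\nu\ge1$. There is a set $\mathcal N\subset\Lambda$ of at most $C\nu$ points with the following property. If $F$ is analytic near the disc $|z-x|\le2r$ and bounded there by $e^\nu$, then*

$$
\max_\Lambda|F|\le2\max_{\mathcal N}|F|+C,\qquad\max_{[x-r/2,\,x+r/2]}|F'|\le\frac{C\nu}r\big(1+\max_\Lambda|F|\big).
$$

*Proof.* Rescale so that $\Lambda=[-1,1]$. Let $P$ be the Taylor polynomial of $F$ of degree $D=\lceil4\nu\rceil$. Cauchy's estimates give $|F-P|+|F'-P'|\le C$ on $\Lambda$. Bernstein's inequality for trigonometric polynomials states that $|\frac d{d\theta}P(\cos\theta)|\le D\max_\Lambda|P|$. This gives both claims, with $\mathcal N=\{\cos(\pi l/4D):0\le l\le4D\}$. ∎

## 3. The recursion at one point

### 3.1 A crude bound

Let $z\in\mathcal K$, $\delta_k=\sqrt{d_k/n}$ and $y_k=(p_k-\frac z2p_{k-1},\ \delta_kp_{k-1})^{\mathsf T}$. This vector never vanishes: for $k\le2\sqrt n$ the zeros of $p_k$ are $o(1)$, and for $k\ge\sqrt n$ we have $a_k\ne0$. If $|k-\kappa|\ge n^{1/3}$, the parallelogram law gives $2\|y_k\|^2=|u_k|^2+|w_k|^2$.

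**Lemma 3.** *For $z\in\mathcal K$,*

$$
\log\frac{\|y_{k+1}\|}{\|y_k\|}\le\log|\rho_k^+|+\mathcal D(\sigma_k),\tag{8}
$$

*and consequently*

$$
\mathbb E\big(|p_k|+|p_{k-1}|\big)\le n^Ce^{\operatorname{Re}\varphi_k}.\tag{9}
$$

*If $z$ is real and $k\ge\kappa-Kn^{1/3}$, then (8) holds with equality, with constants depending on $K$.*

*Proof.* Both $\alpha_k/\delta_k$ and $\beta_k/\delta_k$ are $\mathcal D(\sigma_k)$, and $\delta_{k+1}/\delta_k=1+O(\sigma_k^2)$. So (1) reads

$$
y_{k+1}=(A_k+\mathcal D(\sigma_k))y_k,\qquad A_k=\begin{pmatrix}z/2&\Delta_k^2/(4\delta_k)\\ \delta_k&z/2\end{pmatrix}.
$$

If $|k-\kappa|\ge n^{1/3}$, the off-diagonal entries have equal modulus. Then $A_k$ is normal, with singular values $|\rho_k^\pm|$. Otherwise $A_k=\frac z2\mathrm{Id}+O(\sigma_k^2)$ and $\rho_k^\pm=\frac z2+O(\sigma_k^2)$. In both cases

$$
\|y_{k+1}\|^2/\|y_k\|^2=r_k^2+\mathcal D(\sigma_k),
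$$

where $r_k\in[|\rho_k^-|,|\rho_k^+|]$ is $\mathcal F_k$-measurable. This proves (8), and (9) follows from (2) and (4). Under the last hypothesis, $|\rho_k^+|-|\rho_k^-|=O_K(\sigma_k^2)$, which gives equality. ∎

### 3.2 One step in the eigenbasis

For the rest of this section $z=x\in I$. Let $|k-\kappa|\ge n^{1/3}$ and $\gamma_k=(\Delta_k-\Delta_{k+1})/2$. By (1),

$$
\begin{aligned}
u_{k+1}&=\rho_k^+u_k-(\beta_k+\gamma_k)p_k-\alpha_kp_{k-1},\\
w_{k+1}&=\rho_k^-w_k-(\beta_k-\gamma_k)p_k-\alpha_kp_{k-1}.
\end{aligned}
$$

Substituting $p_{k-1}=(u_k-w_k)/\Delta_k$ and $p_k=w_k+\rho_k^+p_{k-1}$ gives

$$
\begin{aligned}
u_{k+1}/\rho_k^+&=u_k+\xi_k(u_k-w_k)+\mathcal D(e_k)u_k+\mathcal D(e_k)w_k,\\
w_{k+1}/\rho_k^+&=(\rho_k^-/\rho_k^+)w_k+\mathcal D(\sigma_k)u_k+\mathcal D(\sigma_k)w_k,
\end{aligned}\tag{10}
$$

where all coefficients depend on step $k$ only, and

$$
\xi_k=\sqrt{\frac{2v}n}\,\frac{g_k}{\Delta_k}-\frac1{4(\kappa-k)} .
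$$

To check the first line, note that the exact coefficient of $u_k-w_k$ is $-(\beta_k+\alpha_k/\rho_k^++\gamma_k)/\Delta_k$. The remaining term is $-(\beta_k+\gamma_k)w_k/\rho_k^+=\mathcal D(e_k)w_k$. For $k\ge\kappa/2$, use

$$
\begin{gathered}
\frac{\gamma_k}{\Delta_k}=\frac1{4(\kappa-k)}+O(d_k^{-2}),\qquad\frac1{\rho_k^+}=\sqrt{\frac nk}+O(|\Delta_k|),\\
-\beta_k-\alpha_k\sqrt{\frac nk}=\sqrt{\frac{2v}n}\,g_k+O\Big(\frac{\chi_k}n\Big).
\end{gathered}
$$

For $k<\kappa/2$ we have $e_k\asymp\sigma_k$, so both the exact coefficient and $\xi_k$ are $\mathcal D(e_k)$.

We have $\xi_k^2=\frac v{2(\kappa-k)}+\mathcal D(e_k)$. Hence, for any $\mathcal F_k$-measurable $\omega$ with $|\omega|\le1$, Taylor's formula gives

$$
\begin{aligned}
\log\big(1+\xi_k(1-\omega)+\mathcal D(e_k)\big)={}&\sqrt{\frac{2v}n}\,\frac{(1-\omega)g_k}{\Delta_k}+\frac{1+v}2\log\Big|\frac{\Delta_{k+1}}{\Delta_k}\Big|\\
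&+\frac{(1+2v)\omega-v\omega^2}{4(\kappa-k)}+\mathcal D(e_k).
\end{aligned}\tag{11}
$$

Here we used $\log|\Delta_{k+1}/\Delta_k|=-\frac1{2(\kappa-k)}+O(d_k^{-2})$. The second term on the right explains the power of $\Delta_k$ in the definition of $U_k$.

### 3.3 Before the turning point

Let $\mu_k=1+\xi_k+\mathcal D(e_k)$ be the coefficient of $u_k$ in the first line of (10). For $j\le k\le\kappa-n^{1/3}$ we factor it out:

$$
\binom{u_k}{w_k}=\Big(\prod_{j\le i<k}\rho_i^+\mu_i\Big)\,\Phi_{j,k}\binom{u_j}{w_j}.\tag{12}
$$

Here $\Phi_{j,k}$ is the ordered product, over $j\le i<k$, of independent matrices of the form

$$
\begin{pmatrix}1&\mathcal D(\sigma_i)\\ \mathcal D(\sigma_i)&\rho_i^-/\rho_i^++\mathcal D(\sigma_i)\end{pmatrix}.
$$

Put $\pi_{j,k}=\prod_{j\le i<k}\rho_i^-/\rho_i^+$, $\Pi_{j,k}=\operatorname{diag}(1,\pi_{j,k})$ and $\varepsilon_k=n^{1/4}d_k^{-3/4}$.

**Lemma 4.** *There is $C_0$ such that, for $q\ge2$,*

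$$
\|\Phi_{j,k}-\Pi_{j,k}\|_{L^q}\le C_0q^6\varepsilon_k
$$

*whenever the right side is at most $1$. This also holds under $Q_f$ if $f_i$ is deterministic and $O(\sigma_i)$ for $i<k$.*

*Proof.* For martingale differences $D_i$, Burkholder's inequality [Bu] gives $\|\sum D_i\|_q\le q(\sum\|D_i\|_q^2)^{1/2}$. So if $\zeta_i=\mathcal D(\sigma_i)$ is independent of $\mathcal F_i$ and $Y_i$ is $\mathcal F_i$-measurable, then

$$
\Big\|\sum\zeta_iY_i\Big\|_q\le Cq^3\Big(\sum\sigma_i^2\|Y_i\|_q^2\Big)^{1/2}+C\sum\sigma_i^2\|Y_i\|_q.\tag{13}
$$

For $i<l\le k$ we have $\sigma_i\le\sigma_l$ and $0\le\rho_i^-/\rho_i^+\le1-\sqrt{d_l/n}$. Also $\sigma_l^2\sqrt{n/d_l}=\varepsilon_l^2$. Therefore, summing over $j\le i<l$,

$$
\sum\sigma_i^2(\pi_{i+1,l}+\pi_{j,i}+\varepsilon_i^2)\le C\varepsilon_l^2,\qquad\sum\sigma_i^2\varepsilon_i\le C\varepsilon_l.\tag{14}
$$

A column $(\hat u_l,\hat w_l)^{\mathsf T}$ of $\Phi_{j,l}$ satisfies

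$$
\begin{aligned}
\hat w_l-\pi_{j,l}\hat w_j&=\sum_{j\le i<l}\pi_{i+1,l}\big(\mathcal D(\sigma_i)\hat u_i+\mathcal D(\sigma_i)\hat w_i\big),\\
\hat u_l-\hat u_j&=\sum_{j\le i<l}\mathcal D(\sigma_i)\hat w_i .
\end{aligned}
$$

Suppose inductively that $\|\hat u_i\|_q,\|\hat w_i\|_q\le2$ for $i<l$. The first equation, with (13) and (14), gives $\|\hat w_i-\pi_{j,i}\hat w_j\|_q\le Cq^3\varepsilon_i$ for all $i\le l$. Inserting $\|\hat w_i\|_q\le\pi_{j,i}+Cq^3\varepsilon_i$ into the second equation gives $\|\hat u_l-\hat u_j\|_q\le Cq^6\varepsilon_l$. Since $\varepsilon_l\le\varepsilon_k$, the induction closes if $C_0$ is large. ∎

### 3.4 After the turning point

For $k\ge\kappa+n^{1/3}$ we have $w_k=\bar u_k$. Put $\omega_k=\bar u_k/u_k$ and $\theta_k=\arg\rho_k^+=\arccos\sqrt{\kappa/k}$. By (10),

$$
\omega_{k+1}=\omega_ke^{-2\mathrm i\theta_k}(1+\mathcal D(\sigma_k)).
$$

Since $\sin\theta_k=\sqrt{d_k/k}$ and $\kappa\ge cn$,

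$$
\theta_k\asymp\sqrt{d_k/n},\qquad\theta_k\le\pi/2-c,\qquad|\theta_{k+1}-\theta_k|\le C\theta_k/d_k.\tag{15}
$$

**Lemma 5.** *Let $k_1\ge\kappa+n^{1/3}$. For $k\ge k_1$, let $\Omega_k$ be $\mathcal F_k$-measurable, with $|\Omega_k|=1$ and $\Omega_{k+1}=\Omega_ke^{-\mathrm i\psi_k}(1+\mathcal D(\sigma_k))$. Suppose that $\psi_k$ and $c_k$ are deterministic and satisfy*

$$
\begin{gathered}
c\,(d_{k_1}d_k)^{-1/2}\le\psi_k\le2\pi-c,\qquad|\psi_{k+1}-\psi_k|\le C\psi_k/d_k,\\
|c_k|\le C/d_k,\qquad|c_{k+1}-c_k|\le C/d_k^2.
\end{gathered}
$$

*Then $\max_l|\sum_{k_1\le k<l}c_k\Omega_k|$ is tame under $\mathbb P$, and under any $Q_f$ with $|f_k|\le C\sigma_k$ for $k\ge k_1$.*

*Proof.* Let $r_k=c_k/(e^{-\mathrm i\psi_k}-1)$. The hypotheses give $|r_k|\le C(d_{k_1}/d_k)^{1/2}$ and $|r_{k+1}-r_k|\le Cd_{k_1}^{1/2}d_k^{-3/2}$. We have

$$
c_k\Omega_k=r_k(\Omega_{k+1}-\Omega_k)+\mathcal D(|r_k|\sigma_k).
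$$

The first terms have bounded partial sums, by summation by parts. For the second terms apply (4), noting that $\sum|r_k|\sigma_k^2\le C$. ∎

### 3.5 The martingale

Let $k_\pm=\lceil\kappa\pm n^{1/3}L^{10}\rceil$, and define

$$
h_k=\begin{cases}\sqrt2\,\sigma_k,&\sqrt n\le k<k_-,\\-\sqrt2\,\sigma_k\operatorname{Im}\omega_k,&k\ge k_+,\\0,&\text{otherwise,}\end{cases}
$$

$$
M_k=\sum_{i<k}h_ig_i,\qquad V_k=\sum_{i<k}h_i^2,\qquad R_k=X_k-M_k .
$$

Note that $u_0=w_0=1$ and $R_0=O(1)$.

**Proposition 6.** *Let $j\le k_-$. Condition on $\mathcal F_j$ and assume $|w_j|\le|u_j|$. The following hold under $\mathbb P$ and under $Q_h$.*

*(a) The variables $\max_k|V_k-\tau_k|$ and $\max_{k\ge k_+}|R_k-R_{k_+}|$ are tame.*

*(b) For each $k\in[j,k_-]\cup[k_+,n]$, the variable $R_k-R_j$ is tame.*

*(c) For each $k\in[j,k_-]$, outside a negligible event, $R_k-R_j\ge-H$. If $j=0$, then also $|w_k|\le|u_k|$ outside a negligible event.*

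*(d) There is an event $G$ of probability at least $\frac12$, depending only on the steps in $[k_-,k_+)$, on which $R_{k_+}-R_j\ge-H$ outside a negligible event.*

*Proof.* (a) For $k\le k_+$, direct summation gives $V_k=\tau_k+O(\log L)$. For $k\ge k_+$ we have $h_k^2=(1-\operatorname{Re}\omega_k^2)/d_k$. Also, (2), (10) and the real part of (11) with $\omega=\omega_i$ give

$$
R_k-R_{k_+}=O(1)+\sum_{k_+\le i<k}\Big(\lambda\operatorname{Re}\frac{v\omega_i^2-(1+2v)\omega_i}{4d_i}+\mathcal D(e_i)\Big).
$$

By (15), Lemma 5 applies to $\Omega=\omega$ and $\Omega=\omega^2$, with $c_k=1/d_k$. Together with (4), this proves (a).

(b) For $j\le k\le k_-$, use (12) and (11) with $\omega=0$:

$$
R_k-R_j=\lambda\log\Big|\Big(\Phi_{j,k}\binom1{w_j/u_j}\Big)_1\Big|+\sum_{j\le i<k}\mathcal D(e_i)+O(1).\tag{16}
$$

Here $\varepsilon_k\le CL^{-15/2}$, so Lemma 4 with $q=L$ gives

$$
\mathbb E\|\Phi_{j,k}-\Pi_{j,k}\|^L\le L^{-L}.\tag{17}
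$$

Thus $\log\|\Phi_{j,k}\|$ is tame, which proves (b) for $k\le k_-$.

To cross $[k_-,k_+)$, use (8) and the relations $|u_{k_+}|=\|y_{k_+}\|$, $|\Delta_{k_+}|\asymp|\Delta_{k_-}|$ and $M_{k_+}=M_{k_-}$. They give

$$
R_{k_+}-R_j\le\lambda\log\|\Phi_{j,k_-}\|+\sum_{j\le i<k_-}\mathcal D(e_i)+\sum_{k_-\le i<k_+}\mathcal D(\sigma_i)+O(1).
$$

The right side is tame, because $\sum_{k_-\le i<k_+}\sigma_i^2\le C\log L$. Part (a) extends this to all $k\ge k_+$.

(c) By (17) and Markov's inequality, $\|\Phi_{j,k}-\Pi_{j,k}\|\le\frac1{10}$ outside a negligible event. The first claim follows from (16) and (5). The second follows because $\rho_0^-=0$, so that $\Pi_{0,k}=\operatorname{diag}(1,0)$ for $k\ge1$.

(d) Let $k_\circ=\lceil\kappa-Kn^{1/3}\rceil$ and $G=\{\|\Phi_{k_-,k_\circ}-\Pi_{k_-,k_\circ}\|\le\frac1{10}\}$. By Lemma 4 with $q=2$, this event has probability at least $\frac12$ if $K$ is a large constant. On $G$, outside a negligible event, $\|\Phi_{j,k_\circ}-\Pi_{j,k_\circ}\|\le\frac14$. Hence

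$$
\sqrt2\,\|y_{k_\circ}\|\ge|u_{k_\circ}|\ge\tfrac12|u_j|\prod_{j\le i<k_\circ}\rho_i^+\mu_i .
$$

Now use (11) on $[j,k_-)$, the relation $\log\mu_i=\mathcal D(\sigma_i)$ on $[k_-,k_\circ)$, and the equality case of (8) on $[k_\circ,k_+)$. We obtain

$$
R_{k_+}-R_j\ge\sum_{j\le i<k_-}\mathcal D(e_i)+\sum_{k_-\le i<k_+}\mathcal D(\sigma_i)-C,
$$

and (4) and (5) finish the proof. ∎

## 4. The upper bound

In this section Proposition 6 is used with $j=0$. By (3) and parts (a) and (b), for $x\in I$ and $k\notin(k_-,k_+)$,

$$
\mathbb Ee^{X_k}=\mathbb E^{Q_h}e^{R_k+V_k/2+o(1)}\le L^Ce^{\tau_k/2}.\tag{18}
$$

In the same way, $\mathbb Ee^{M_n}\le L^Cn$.

**Step 1: the barrier.** For each integer $t\in[0,\frac T2]\cup[\frac{3T}2,2T]$, cover $I$ by $O(e^{t/2})$ intervals $\Lambda\subset I$ of half-length $r=c_1e^{-t/2}$, where $c_1$ is a small constant. Let $x_\Lambda$ be the centre of $\Lambda$. Let $k=k(t,\Lambda)$ be the first index with $\tau_k(x_\Lambda)\ge t$, or $n$ if there is none. We claim that, with probability tending to one,

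$$
X_{k}(x)\le\tau_{k}(x)+4L\quad\text{for all }t,\ \Lambda,\ x\in\Lambda,\text{ and }k=k(t,\Lambda).\tag{19}
$$

At $x_\Lambda$ we have $k<\kappa$ and $d_k\asymp ne^{-t/2}$ if $t\le T/2$. We have $k>\kappa$ and $d_k\asymp e^t/n$ if $t\ge3T/2$. In both cases $d_k\ge c\sqrt n$, and $\kappa(z)$ moves by at most $d_k/2$ on the disc $|z-x_\Lambda|\le3r$. Hence $\tau_k=t+O(1)$ on $\Lambda$. Also, $\Delta_k$ continues analytically from the upper half of the disc to the whole disc, without zeros. By (2), $\varphi_k$ and $U_k$ continue analytically as well.

On this disc, $\operatorname{Re}\varphi_k(\bar z)=\operatorname{Re}\varphi_k(z)+O(1)$. In the first case this is because $\varphi_k$ is real on the real axis. In the second case it is because $\varphi_k(z)-nz^2/4$ varies by $O(nr|\Delta_k|)=O(1)$, by (2). Since $|p_k(\bar z)|=|p_k(z)|$, the bound (9) gives $\mathbb E|U_k(z)|\le n^C$ on the whole disc.

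By the mean value inequality, $\mathbb E\max_{|z-x_\Lambda|\le2r}|U_k|\le Cn^C$. There are $O(n)$ pairs $(t,\Lambda)$. So, with probability tending to one, all these maxima are at most $n^{C+2}$.

Apply Lemma 2 with $\nu=(C+2)T$. It provides $O(T)$ deterministic points in each $\Lambda$. By (18), the probability that $X_k>t+3L$ at any of these points is at most

$$
\sum_tCe^{t/2}\cdot T\cdot L^Ce^{t/2}e^{-t-3L}\le CL^C/T\to0 .
$$

Lemma 2 now gives (19).

**Step 2: one point.** Fix $x\in I$. Let $E$ be the event that the inequalities (19) hold at this $x$ and that $X_n(x)\ge\mathfrak m+2H$. We show that $\mathbb P(E)=o(1/n)$, uniformly in $x$.

Markov's inequality gives $\mathbb P(M_n>2T+L)\le L^C/(nT)$. So it suffices to consider $E'=E\cap\{M_n\le2T+L\}$, on which $R_n\ge-3L$. For each $t$, choose one interval $\Lambda\ni x$. By Proposition 6(a)–(c), on $E'$ and outside a $Q_h$-negligible event, we have $R_n\le H$, and $R_k\ge-4L$ at all the $O(T)$ indices $k=k(t,\Lambda)$. Therefore

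$$
M_k-\tau_k\le8L\ \text{ at these indices},\qquad M_n-\tau_n\ge-2L .
$$

Apply Lemma 1 with $f=\tilde h=h$, so that $Z=M-V$. Outside a further negligible event, $B\le9L$ on $[0,\frac T2]\cup[\frac{3T}2,2T]$ and $B_{2T}\ge-9L$. Thus $Q_h(E')\le CL^3T^{-3/2}$, by (7).

The variable $R_n+(V_n-\tau_n)/2$ is tame under $Q_h$. So (3) and (5) give

$$
\begin{aligned}
\mathbb P(E')&=\mathbb E^{Q_h}\big[e^{-X_n+R_n+V_n/2+o(1)};E'\big]\\
&\le\frac{C\,T^{3/2}e^{-2H}}n\big(e^HQ_h(E')+T^{-10}\big)=o(1/n).
\end{aligned}
$$

**Step 3: conclusion.** Define the entire functions

$$
F_k(z)=p_k(z)\,e^{-nz^2/4}(en/k)^{k/2}.
$$

The field in the theorem is $\log|F_n|$. By (2), and because $|\operatorname{Im}\rho_n^-|\ge c$, we have $|F_n|+|F_{n-1}|\le C|U_n|$ on $I$. Since $\|J_n\|\le C\sqrt n$, both functions are bounded by $e^{Cn}$ on the disc $|z-1|\le2$.

Apply Lemma 2 on $I$ with $\nu=Cn$, and apply Step 2 at its $O(n)$ points. Together with Step 1, this shows that, with probability tending to one,

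$$
\max_I|F_n|+\max_I|F_{n-1}|\le Ce^{(\mathfrak m+2H)/\lambda}.\tag{20}
$$

This proves the upper bound.

## 5. The lower bound

Let $N=\exp(L^{9/10})$. We make about $N$ successive trials on disjoint blocks of steps. Most of them will succeed with conditional probability at least $e^{-CH}$, which is much larger than $1/N$.

### 5.1 The trials

Let $m=\lfloor n/N\rfloor$. For $j\in4m\mathbb N$, put $j^+=j+4m$ and

$$
\Lambda_j=\{x>0:\ j+m\le\kappa(x)\le j+2m\}.
$$

Keep those $j$ for which $\Lambda_j$ lies in the middle half of $I$. There are $\asymp N$ of them, and $|\Lambda_j|\asymp1/N$. For $x\in\Lambda_j$ and $j\le k\le j^+$, set

$$
t_k=\tau_k-\tau_j,\qquad S_k=M_k-M_j-t_k,\qquad\bar t=2T-3\log N .
$$

Then $\tau_j=2\log N+O(1)$, and $t_k=\bar t+O(1)$ for $k\ge j+3m$. Define the barrier depth

$$
\ell(t)=\begin{cases}0,&t\le L^2,\\4L,&L^2<t<\bar t-L^2,\\ \frac32L,&t\ge\bar t-L^2.\end{cases}
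$$

Let $\mathcal A_x\in\mathcal F_{j^+}$ be the event that the following hold for all $k\in[j,j^+]$:

- **(A1)** $|V_k-\tau_k|\le L^{3/5}$ and $S_k\le-\ell(t_k)+2H$.
- **(A2)** If $t_k\le2L^2$ or $t_k\ge\bar t-2L^2$, then $|S_k|\le2L^2$.
- **(A3)** If $k\ge j+3m$, then $S_k\ge-\frac32L-2H$ and $R_k-R_j\ge-2H$.

Call $x\in\Lambda_j$ *ready* if $|w_j|\le|u_j|$ and $X_j\ge-3H$. This is an $\mathcal F_j$-measurable condition. If $x$ is ready and $\mathcal A_x$ occurs, then

$$
X_k(x)=X_j+t_k+S_k+R_k-R_j\ge\mathfrak m-4\log N\qquad(j+3m\le k\le j^+).\tag{21}
$$

In the next two lemmas all probabilities are conditional on $\mathcal F_j$, and all tilts and sums are restricted to the steps in $[j,j^+)$.

**Lemma 7.** *If $x$ is ready, then $\mathbb P(\mathcal A_x)\ge e^{-\bar t/2-CH}$.*

*Proof.* Let $G$ be the event of Proposition 6(d). Under $Q_h$ the steps before $k_+$ are independent, and $h$ vanishes on $[k_-,k_+)$. So conditioning on $G$ does not change the conditional law of any step used by $M$. Lemma 1, with $f=\tilde h=h$, therefore applies under $Q_h(\cdot\mid G)$. Negligible events remain negligible, since $Q_h(G)\ge\frac12$.

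Consider the Brownian event on which $B_t\le1-\ell(t)$ for all $t\le\bar t$, and

$$
B_{L^2},\,B_{\bar t-L^2}\in[-4L-1,-4L],\qquad B_{\bar t}\in[-\tfrac32L-1,-\tfrac32L].
$$

Applying (6) on the three intervals where $\ell$ is constant shows that its probability is at least $cL^{-2}\cdot T^{-3/2}\cdot L^{-2}$.

It is negligible that $B$ oscillates by more than $L^2$ on $[0,2L^2]$ or on $[\bar t-2L^2,\bar t]$. Hence, by Lemma 1 and Proposition 6(a),(d), the Brownian event implies $\mathcal A_x$ outside a negligible event. So $Q_h(\mathcal A_x)\ge cL^{-4}T^{-3/2}$.

On $\mathcal A_x$, (3) and (A1) give $dQ_h/d\mathbb P\le T^{-3/2}e^{\bar t/2+CH}$. The lemma follows. ∎

**Lemma 8.** *We have*

$$
\iint_{\Lambda_j^2}\mathbb P(\mathcal A_x\cap\mathcal A_{x'})\,dx\,dx'\le N^{-2}e^{-\bar t+CH}.
$$

*Proof.* Let $r=x'-x>0$, and use primes for quantities at $x'$. Note that $\kappa'-\kappa\asymp nr$. Define the branching index and the branching time by

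$$
k_*=\begin{cases}\lfloor(\kappa+\kappa')/2\rfloor,&r\ge n^{-2/3},\\ \min\big(j^+,\lceil\kappa'+1/(nr^2)\rceil\big),&r<n^{-2/3},\end{cases}\qquad t_*=t'_{k_*}.
$$

By the definition of the clock,

$$
t_*=\min\Big(2\log\frac1{Nr},\ \bar t\Big)+O(1).\tag{22}
$$

Let $f_k=h_k+h_k'\mathbf 1_{k\ge k_*}$ and $Q=Q_f$, and put $\Gamma_k=\sum_{k_*\le i<k}h_ih_i'$ for $k\le j^+$.

*Decorrelation.* We claim that $\max_k|\Gamma_k|$ is tame under $Q$. Let $k_1=\lceil\max(k_*,k_+',\kappa'+nr)\rceil$.

Nonzero terms with $i<k_1$ occur only if $r\ge n^{-2/3}$. They have $|i-\kappa'|\le Cnr$ and $d_i\ge cnr$. So they contribute at most

$$
C(nr)^{-1/2}\sum_{|i-\kappa'|\le Cnr}\sigma_i'\le C .
$$

For $k_1\le i<j^+$ we have $d_i\asymp d_i'$, so that $|f_i|\le C\sigma_i$, and we have $d_{k_1}\ge1/(nr^2)$. Moreover,

$$
h_ih_i'=\sigma_i\sigma_i'\operatorname{Re}\big(\omega_i\overline{\omega_i'}-\omega_i\omega_i'\big).
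$$

Lemma 5, with $c_i=\sigma_i\sigma_i'$, applies to $\Omega=\omega\omega'$ by (15). For $\Omega=\omega\overline{\omega'}$ the frequency is

$$
\psi_i=2(\theta_i-\theta_i')=2\int_x^{x'}\frac{dy}{\sqrt{4i/n-y^2}}\asymp r\sqrt{\frac n{d_i}}\ge(d_{k_1}d_i)^{-1/2}.
$$

The integral also shows that $|\psi_{i+1}-\psi_i|\le C\psi_i/d_i$. So Lemma 5 applies again, and the claim follows.

*Change of measure.* On $\mathcal A=\mathcal A_x\cap\mathcal A_{x'}$, conditions (A1) and (A3) give

$$
\sum f_kg_k\ge2\bar t-t_*-3L+\ell(t_*)-CH,\qquad\sum f_k^2=2\bar t-t_*+2\Gamma_{j^+}+O(H).
$$

By (3) and (5),

$$
\mathbb P(\mathcal A)\le e^{-\bar t+t_*/2+CH}\,\Theta,\qquad\Theta=T^3e^{-\ell(t_*)}\big(Q(\mathcal A)+T^{-10}\big).\tag{23}
$$

We bound $\Theta$ in three cases. Statements about paths hold on $\mathcal A$, outside a $Q$-negligible event.

*Case 1: $L^2<t_*<\bar t-L^2$.* Here $\ell(t_*)=4L$, so $\Theta\le2/T$.

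*Case 2: $t_*\ge\bar t-L^2$.* Apply Lemma 1 with $\tilde h=h$. Then $Z_k=S_k-\Gamma_k+O(H)=S_k+O(H)$. So $B\le2L$ on $[0,\bar t]$ and $B_{\bar t}\ge-2L$. By (7), $Q(\mathcal A)\le CL^3T^{-3/2}$, and hence $\Theta\le CL^3$.

*Case 3: $t_*\le L^2$.* By (22), $r\ge n^{-2/3}$. Since $k_*-\kappa\asymp nr$, we get $t_{k_*}=\bar t-t_*/2+O(1)$. Thus at index $k_*$ the walk at $x$ has almost finished, while the walk at $x'$ has barely started. In particular (A2) gives $|S_{k_*}|,|S'_{k_*}|\le2L^2$.

Apply Lemma 1 to the concatenation $\tilde h_k=h_k\mathbf 1_{k<k_*}+h_k'\mathbf 1_{k\ge k_*}$. Up to errors $O(H)$,

$$
Z_k=S_k\quad(k\le k_*),\qquad Z_k=S_{k_*}+S_k'-S'_{k_*}\quad(k\ge k_*).
$$

By (A1), the two parts correspond to consecutive deterministic time intervals of lengths $t_{k_*}\ge T$ and $\bar t-t_*\ge T$. On each interval, the increment of $B$ stays below $CL^2$ and ends above $-CL^2$. These increments are independent, so (7) gives $Q(\mathcal A)\le CL^{12}T^{-3}$. Hence $\Theta\le CL^{12}$.

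*Integration.* By (22), the pairs with $t_*\in[l,l+1)$ have area at most $CN^{-2}e^{-l/2}$. Case 1 involves $O(T)$ integers $l$, and Cases 2 and 3 involve $O(L^2)$. Summing (23) over $l$ proves the lemma. ∎

### 5.2 Some trial succeeds

Each $x\in\Lambda_j$ is ready with probability $1-o(1)$, uniformly in $x$ and $j$. This follows from Proposition 6(c), started at index $0$, and from Chebyshev's inequality, since $\mathbb EM_j^2=O(\log N)=o(H^2)$.

Call trial $j$ *ready* if at least half of $\Lambda_j$, in Lebesgue measure, is ready. By Fubini's theorem and two applications of Markov's inequality, at least half of the trials are ready with probability tending to one.

Say that trial $j$ *succeeds* if

$$
Y_j=\int_{\Lambda_j}\mathbf 1_{\{x\text{ ready}\}}\mathbf 1_{\mathcal A_x}\,dx>0.
$$

This event belongs to $\mathcal F_{j^+}$. If trial $j$ is ready, then Cauchy–Schwarz and Lemmas 7 and 8 give

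$$
\mathbb P(Y_j>0\mid\mathcal F_j)\ge\frac{(\mathbb E_jY_j)^2}{\mathbb E_jY_j^2}\ge e^{-CH}.
$$

Consequently, the process

$$
\mathbf 1_{\{\text{no success so far}\}}\,(1-e^{-CH})^{-\#\{\text{ready trials so far}\}}
$$

is a supermartingale. The probability that half of the trials are ready and none succeeds is therefore at most $\exp(-cNe^{-CH})$. This tends to $0$, because $H=o(\log N)$.

So, with probability tending to one, (21) holds for some $j$ and some $x\in\Lambda_j$.

### 5.3 From a successful trial to $p_n$

Take such $j$ and $x$. For $j+3m\le k\le j^+$ we have $|\Delta_k|\asymp N^{-1/2}$, so (2) gives $|U_k|^2\le N^C(F_k^2+F_{k-1}^2)$ at $x$. Summing over these $k$ and using (21),

$$
\sum_{j\le k\le j^+}F_k(x)^2\ge nN^{-C}e^{2\mathfrak m/\lambda}.\tag{24}
$$

From now on primes denote derivatives. By (1), the Wronskian $W_k=p_k'p_{k-1}-p_kp_{k-1}'$ satisfies $W_{k+1}=p_k^2+(a_k^2/n)W_k$. This gives the Christoffel–Darboux identity

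$$
W_n=\sum_{k<n}p_k^2\prod_{k<i<n}\frac{a_i^2}n,
$$

in which every term is nonnegative on the real line.

For $k\ge\eta^2n/8$, Stirling's formula gives $\prod_{k<i<n}(i/n)\asymp e^{-n}(en/k)^k$. In the same range, the independent variables $\log(a_i^2/i)$ have mean and variance $O(1/n)$. By Doob's inequality, with probability tending to one, all the products $\prod_{k<i<n}(a_i^2/i)$ in this range are at least $1/N$. Hence, by (24),

$$
(F_n'F_{n-1}-F_nF_{n-1}')(x)\asymp e^{n-nx^2/2}\,W_n(x)\ge nN^{-C}e^{2\mathfrak m/\lambda}.
$$

The point $x$ lies in the middle half of $I$. So the derivative bound of Lemma 2, with $\nu=Cn$, shows that the left side is at most

$$
Cn\big(1+\max_I|F_n|\big)\big(1+\max_I|F_{n-1}|\big).
$$

Inserting the upper bound (20) for $F_{n-1}$, we conclude that, with probability tending to one,

$$
\max_I\log|F_n|\ge\frac{\mathfrak m}\lambda-C\log N=\sqrt v\Big(T-\frac34L\Big)-CL^{9/10}.
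$$

Together with (20), this proves the theorem. ∎

## References

- **[ABZ]** F. Augeri, R. Butez, O. Zeitouni, *A CLT for the characteristic polynomial of random Jacobi matrices, and the GβE*, Probab. Theory Related Fields (2023); arXiv:2011.06870.
- **[AZ]** F. Augeri, O. Zeitouni, *Maximum of the characteristic polynomial of random Jacobi matrices*, arXiv:2512.13289.
- **[BLZ]** P. Bourgade, P. Lopatto, O. Zeitouni, *Optimal rigidity and maximum of the characteristic polynomial of Wigner matrices*, Geom. Funct. Anal. (2025).
- **[Br]** M. Bramson, *Maximal displacement of branching Brownian motion*, Comm. Pure Appl. Math. 31 (1978).
- **[Bu]** D. L. Burkholder, *Sharp inequalities for martingales and stochastic integrals*, Astérisque 157–158 (1988).
- **[CMN]** R. Chhaibi, T. Madaule, J. Najnudel, *On the maximum of the CβE field*, Duke Math. J. 167 (2018); arXiv:1607.00243.
- **[DE]** I. Dumitriu, A. Edelman, *Matrix models for beta ensembles*, J. Math. Phys. 43 (2002).
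- **[FS]** Y. V. Fyodorov, N. J. Simm, *On the distribution of the maximum value of the characteristic polynomial of GUE random matrices*, Nonlinearity 29 (2016).
- **[HH]** P. Hall, C. C. Heyde, *Martingale Limit Theory and Its Application*, Academic Press, 1980.
- **[KLS]** A. Kiselev, Y. Last, B. Simon, *Modified Prüfer and EFGP transforms and the spectral analysis of one-dimensional Schrödinger operators*, Comm. Math. Phys. 194 (1998).
- **[LNPZ]** G. Lambert, J. Najnudel, E. Paquette, O. Zeitouni, *The mass of the critical CβE chaos*, arXiv:2611.38764.
- **[LP1]** G. Lambert, E. Paquette, *The law of large numbers for the maximum of almost Gaussian log-correlated fields coming from random matrices*, Probab. Theory Related Fields 173 (2019); arXiv:1611.08885.
- **[LP2]** G. Lambert, E. Paquette, *Strong approximation of Gaussian β-ensemble characteristic polynomials: the hyperbolic regime*, arXiv:2001.09042.
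- **[LP3]** G. Lambert, E. Paquette, *Bulk asymptotics of the Gaussian β-ensemble characteristic polynomial*, arXiv:2508.01458.
- **[PZ]** E. Paquette, O. Zeitouni, *The extremal landscape for the CβE ensemble*, Forum Math. Sigma (2025).
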